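\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ad}{\mathrm{Ad}}
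\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ob}{\mathrm{ob}}

\title[Characteristic classes of $G$-kernels]{Characteristic classes of $G$-kernels through homological absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that tensoring with a strongly self-absorbing C$^*$-algebra $\D$ induces an isomorphism on the homology of the outer automorphism group of every unital, separable, $\D$-stable C$^*$-algebra. We deduce that, on such algebras with trivial centre and $\D=M_{p^\infty}$, the anomaly is the only mod $p$ cohomological obstruction to lifting a $G$-kernel to an action. We also compute the mod $p$ cohomology ring of $\Out(M_{p^\infty})$. The acting groups are arbitrary.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{$G$-kernel} on an operator algebra $A$ is a homomorphism from a group $G$ to $\Out(A)$. When $A$ has trivial centre, a $G$-kernel carries a class in $H^3(G,\T)$, called its \emph{anomaly}, which obstructs lifting it to an action. The work of Connes, V.~Jones and Ocneanu (\cite{Con77,Jon80,Ocn85}) shows that this class is a complete invariant for injective kernels of countable amenable groups on the hyperfinite II$_1$ factor. Without amenability the classification breaks down (\cite{Jon83}).

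On C$^*$-algebras further invariants appear. Following C.~Jones' constructions of anomalous symmetries (\cite{CJ21}), Evington and Gir\'on Pacheco used algebraic $K_1$ to restrict the anomalies that occur on UHF algebras and on the Jiang--Su algebra $\JS$ (\cite{EG23}). Izumi then found a $K$-theoretic refinement of the anomaly (\cite{Izu23}). Gir\'on Pacheco, Izumi and Pennig placed these invariants in the framework of crossed modules and their classifying spaces (\cite{GIP25}, see also \cite{PT26}). This links them with the cohomology theories of Dadarlat and Pennig (\cite{DP16}).

These developments leave open how many cohomological invariants there are in total. A rule that assigns to every $G$-kernel on $A$ a cohomology class of $G$, naturally in $G$, is the same thing as a cohomology class of the discrete group $\Out(A)$. We call it a \emph{characteristic class}. The results above construct characteristic classes. To know that a list of them is complete, one has to bound the cohomology of $\Out(A)$ from above. Abstract simplicity results, such as the recent one for certain Kirchberg algebras (\cite{Simp26}), do this in degree one. We know of no earlier computation in higher degrees for a UHF algebra or for $\JS$.

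This paper determines all the mod $p$ characteristic classes for the UHF algebra $M_{p^\infty}$, and for every other strongly self-absorbing C$^*$-algebra that absorbs it. The universal anomaly is a class $\ob_A\in H^3(\Out(A),\T)$, with $\T$ discrete, and we view it as a map $B\Out(A)\to K(\T,3)$.

\begin{introtheorem}[cf.\ Theorem \ref{thm:ssa}]\label{thm:A}
Let $p$ be a prime and let $\D$ be a strongly self-absorbing C$^*$-algebra with $\D\cong\D\otimes M_{p^\infty}$. Then the anomaly induces an isomorphism
\[
H^*(\Out(\D),\F_p)\cong H^*(K(\T,3),\F_p)\cong H^*(K(\Z,4),\F_p).
\]
\end{introtheorem}

For example, the mod $2$ cohomology of the outer automorphism group of the CAR algebra is a polynomial ring. Its generators are iterated Steenrod squares of a single class in degree $4$. Among the known strongly self-absorbing algebras, the absorption hypothesis is also necessary (Proposition \ref{prop:converse}). The consequence for the lifting problem holds far more generally, without simplicity, nuclearity or the UCT.

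\begin{introtheorem}[cf.\ Theorem \ref{thm:lifting}]\label{thm:B}
Let $A$ be a unital, separable C$^*$-algebra with trivial centre such that $A\cong A\otimes M_{p^\infty}$. If a class in $H^*(\Out(A),\F_p)$ vanishes on all actions, then it vanishes on every $G$-kernel with trivial anomaly.
\end{introtheorem}

Both results rest on an absorption theorem. In the classification of actions, one usually begins by showing that an action absorbs the trivial action on a strongly self-absorbing algebra. For amenable groups this is known in wide generality (see \cite{Sza18,OAI26}). For non-amenable groups it is false, already for Bernoulli shifts (\cite{Jon83,GL21}). We show that absorption nevertheless always holds in homology.

\begin{introtheorem}[cf.\ Theorem \ref{thm:stability}]\label{thm:C}
Let $\D$ be strongly self-absorbing and let $A$ be a unital, separable, $\D$-stable C$^*$-algebra. Then the homomorphism
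\[
\Out(A)\to\Out(A\otimes\D),\qquad [\alpha]\mapsto[\alpha\otimes\id_\D],
\]
induces an isomorphism on integral homology.
\end{introtheorem}

The strategy is as follows. A homology class of $\Out(A)$ is carried by a finite simplicial complex, with a copy of $A$ over each simplex. There need not be a tensor factor $\D$ that is preserved by the monodromy, so we split off a different factor at each vertex. Running all the intertwining arguments at once makes the factors belonging to a common simplex commute, up to inner automorphisms. An induction in the style of homological stability then gives Theorem \ref{thm:C}. Once tensoring with $\D$ is known to be harmless, we may tensor with model actions. Infinite tensor powers kill the homology of $\Aut(\D)$, and matrix amplification kills the mod $p$ homology of the unitary group. Only the anomaly survives.

Theorem \ref{thm:C} also gives integral information, including for $\JS$. Every homology class of $\Aut(\D)$ of positive degree dies in $\Out(\D)$, the plus construction $B\Out(\D)^+$ is an infinite loop space, and $\Out(\JS)$ has trivial Schur multiplier. We do not obtain the full integral homology. For $\JS$ and the UHF algebras, we leave open in degrees at least three both the rational homology and the mod $p$ homology at primes that are not invertible in $K_0$.

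Section \ref{sec:prelim} collects background material. Section \ref{sec:absorption} contains the simultaneous intertwining argument, which we use in Section \ref{sec:stability} to prove Theorem \ref{thm:C}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:classes}. The further consequences are derived in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

All C$^*$-algebras are unital and separable. We write $U(A)$ for the unitary group of $A$ and $\Out(A)$ for the quotient of $\Aut(A)$ by the inner automorphisms. These groups, and the circle group $\T$, are regarded as discrete unless we say otherwise. For isomorphisms $\varphi,\psi\colon A\to B$, we write $\varphi\sim\psi$ if $\varphi=\Ad(u)\psi$ for some $u\in U(B)$. This relation is preserved by composition and by tensoring with an identity map. Homology has trivial coefficients, which are integral unless indicated.

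\begin{definition}[\cite{TW07}]
A C$^*$-algebra $\D\neq\C$ is \emph{strongly self-absorbing} if there is an isomorphism $\D\to\D\otimes\D$ that is approximately unitarily equivalent to $\id_\D\otimes1$. A C$^*$-algebra $A$ is \emph{$\D$-stable} if $A\cong A\otimes\D$.
\end{definition}

Throughout, $\D$ denotes such an algebra. The known examples are $\JS$, the UHF algebras of infinite type, their tensor products with $\mathcal O_\infty$, and $\mathcal O_2$. We use the following facts from \cite[Section 1]{TW07}. The algebra $\D$ is simple and nuclear, and it is isomorphic to its infinite tensor power. It also has approximately inner half flip: for every finite set $F\subset\D$ and $\varepsilon>0$ there is $w\in U(\D\otimes\D)$ with
\begin{equation}\label{eq:flip}
\|w^*(1\otimes d)w-d\otimes1\|<\varepsilon,\qquad d\in F.
\end{equation}
If $A$ is $\D$-stable, then $A\cong A\otimes\D^{\otimes\infty}$. Hence there are unital $^*$-homomorphisms $\iota_m\colon\D\to A$ with $\|[\iota_m(d),a]\|\to0$ for all $d\in\D$ and $a\in A$. We call $(\iota_m)$ a \emph{central sequence of embeddings}.

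For a finite set $S$, we put $\D^S=\bigotimes_{v\in S}\D_v$, where each $\D_v$ is a copy of $\D$ and $\D^\emptyset=\C$. We identify $\D^S\otimes\D^T$ with $\D^{S\cup T}$ when $S$ and $T$ are disjoint.

Next we recall the homotopy theory of the anomaly. Let $\partial\colon H\to G$ be a crossed module with kernel $E$ and cokernel $Q$, and suppose that $Q$ acts trivially on $E$. It determines an Eilenberg--MacLane class in $H^3(Q,E)$ (\cite{EM47}). It also has a classifying space $X(\partial)$, which fits into homotopy fibre sequences
\begin{equation}\label{eq:fibrations}
BH\to BG\to X(\partial),\qquad X(\partial)\to BQ\to K(E,3).
\end{equation}
The last map is the Eilenberg--MacLane class, and the composite $BG\to BQ$ is induced by the quotient map. All of this is natural in the crossed module (see \cite{Lod82}, and \cite{GIP25} for the C$^*$-algebraic setting).

\begin{definition}
Suppose that $A$ has trivial centre. The \emph{universal anomaly} $\ob_A\in H^3(\Out(A),\T)$ is the class of the crossed module $\Ad\colon U(A)\to\Aut(A)$. The \emph{anomaly} of a kernel $\kappa\colon G\to\Out(A)$ is $\kappa^*\ob_A$.
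\end{definition}

Finally, a space or group is \emph{$\F_p$-acyclic} if its reduced $\F_p$-homology vanishes. By the Serre spectral sequence, a map with $\F_p$-acyclic homotopy fibres is an $\F_p$-homology isomorphism. If $E$ is a uniquely $p$-divisible abelian group, then $K(E,3)$ is $\F_p$-acyclic.

\section{Simultaneous absorption}\label{sec:absorption}

In this section $K$ is a finite simplicial complex with vertex set $V$. Simplices are non-empty subsets of $V$, and $P$ denotes the poset of simplices. We are given a $\D$-stable C$^*$-algebra $A_\sigma$ for every $\sigma\in P$, and isomorphisms $g_{\sigma\tau}\colon A_\tau\to A_\sigma$ for $\tau\subset\sigma$, such that
\begin{equation}\label{eq:cocycle}
g_{\sigma\sigma}=\id,\qquad g_{\sigma\tau}g_{\tau\rho}\sim g_{\sigma\rho}\quad\text{for }\rho\subset\tau\subset\sigma.
\end{equation}

Each isomorphism in the next lemma comes from the usual one-sided intertwining (\cite[Proposition 2.3.5 and Theorem 7.2.2]{Ror02}). The additional point is that the errors between different intertwinings can be made summable, so that they amount to inner automorphisms.

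\begin{lemma}\label{lem:simultaneous}
There are isomorphisms $\varphi_\sigma^v\colon A_\sigma\to A_\sigma\otimes\D_v$, for $v\in\sigma\in P$, such that
\begin{enumerate}[(i)]
\item $(g_{\sigma\tau}\otimes\id)\varphi_\tau^v\sim\varphi_\sigma^vg_{\sigma\tau}$ whenever $v\in\tau\subset\sigma$;\label{it:natural}
\item $(\varphi_\sigma^u\otimes\id_{\D_v})\varphi_\sigma^v\sim(\varphi_\sigma^v\otimes\id_{\D_u})\varphi_\sigma^u$, as isomorphisms $A_\sigma\to A_\sigma\otimes\D^{\{u,v\}}$, whenever $u,v\in\sigma$ are distinct.\label{it:commute}
\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex $v$, fix a central sequence of embeddings $\iota_m^v\colon\D\to A_{\{v\}}$. For $\sigma\ni v$, put $\iota_m^{\sigma,v}=g_{\sigma\{v\}}\iota_m^v$, which is again a central sequence. For $w\in U(\D\otimes\D)$, let
\[
x^{\sigma,v}(w,m)=(\iota_m^{\sigma,v}\otimes\id)(w)\in U(A_\sigma\otimes\D_v).
\]
We regard $A_\sigma$ and the algebras $A_\sigma\otimes\D_v$ as subalgebras of $A_\sigma\otimes\D^\sigma$. These unitaries have three properties.
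\begin{enumerate}[(a)]
\item For fixed $w$ and $m\to\infty$, the unitary $x^{\sigma,v}(w,m)$ asymptotically commutes with every element of $A_\sigma\otimes\D^{\sigma\setminus\{v\}}$.\label{it:a}
\item For fixed $w$ and $v\in\tau\subset\sigma$,\label{it:b}
\[
\lim_{m\to\infty}\|(g_{\sigma\tau}\otimes\id)(x^{\tau,v}(w,m))-x^{\sigma,v}(w,m)\|=0.
\]
\item Given $v$, $\varepsilon>0$ and finite sets $F_\sigma\subset A_\sigma\otimes\D_v$ for $\sigma\ni v$, there is a single $w$ with the following property. For all large $m$, all $\sigma\ni v$ and all $b\in F_\sigma$,\label{it:c}
\[
\operatorname{dist}\big(x^{\sigma,v}(w,m)^*\,b\,x^{\sigma,v}(w,m),\,A_\sigma\big)<\varepsilon.
\]
\end{enumerate}
Property \ref{it:a} follows by approximating with sums of elementary tensors. For \ref{it:b}, the maps $g_{\sigma\tau}\iota_m^{\tau,v}$ and $\iota_m^{\sigma,v}$ differ by an inner automorphism that does not depend on $m$, by \eqref{eq:cocycle}. Such an automorphism asymptotically fixes a central sequence. For \ref{it:c}, approximate each $b$ by a finite sum $\sum_ic_i\otimes d_i$, and choose $w$ as in \eqref{eq:flip} for all the $d_i$ that occur. For large $m$, the conjugate of $b$ is then close to $\sum_ic_i\iota_m^{\sigma,v}(d_i)\in A_\sigma$.

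Fix dense sequences $(a_j^\sigma)_j$ in $A_\sigma$ and $(b_j^{\sigma,v})_j$ in $A_\sigma\otimes\D_v$. Order $V$ linearly and order $\N\times V$ lexicographically. At step $(n,v)$ we choose a pair $(w,m)$ and put, for all $\sigma\ni v$,
\[
x_n^{\sigma,v}=x^{\sigma,v}(w,m),\qquad X_n^{\sigma,v}=x_1^{\sigma,v}x_2^{\sigma,v}\cdots x_n^{\sigma,v}.
\]
We also choose elements $a_{j,n}^{\sigma,v}\in A_\sigma$ for $j\le n$. We require the following for all $\sigma\ni v$:
\begin{align}
&\|(X_n^{\sigma,v})^*b_j^{\sigma,v}X_n^{\sigma,v}-a_{j,n}^{\sigma,v}\|<1/n,&&j\le n;\label{eq:1}\\
&\|[x_n^{\sigma,v},a]\|<2^{-n},&&a\in\{a_j^\sigma\}_{j\le n}\cup\{a_{j,k}^{\sigma,v}\}_{j\le k<n};\label{eq:2}\\
&\|(g_{\sigma\tau}\otimes\id)(x_n^{\tau,v})-x_n^{\sigma,v}\|<2^{-n},&&v\in\tau\subset\sigma;\label{eq:3}\\
&\|[x_n^{\sigma,v},X_k^{\sigma,u}]\|<2^{-n},&&u\in\sigma\setminus\{v\},\ (k,u)<(n,v).\label{eq:4}
\end{align}
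These are finitely many conditions. To meet them, first choose $w$ by applying \ref{it:c} to the elements $(X_{n-1}^{\sigma,v})^*b_j^{\sigma,v}X_{n-1}^{\sigma,v}$, where $X_0^{\sigma,v}=1$. Then take $m$ large and use \ref{it:a} and \ref{it:b}.

By \eqref{eq:2}, the formula
\[
\varphi_\sigma^v(a)=\lim_{n\to\infty}\Ad(X_n^{\sigma,v})(a)
\]
defines an isometric $^*$-homomorphism $A_\sigma\to A_\sigma\otimes\D_v$. By \eqref{eq:1} and \eqref{eq:2}, we have $\|\varphi_\sigma^v(a_{j,n}^{\sigma,v})-b_j^{\sigma,v}\|\le1/n+2^{-n}$ for $n\ge j$. Hence $\varphi_\sigma^v$ is an isomorphism.

To prove \ref{it:natural}, let $z_n=(g_{\sigma\tau}\otimes\id)(X_n^{\tau,v})(X_n^{\sigma,v})^*$. By \eqref{eq:3}, $\|z_n-z_{n-1}\|<2^{-n}$, so $z_n$ converges to a unitary $z$. Taking limits gives $(g_{\sigma\tau}\otimes\id)\varphi_\tau^v=\Ad(z)\varphi_\sigma^vg_{\sigma\tau}$.

To prove \ref{it:commute}, assume $u<v$. Write $x_n,X_n$ for the unitaries attached to $(\sigma,u)$, and $y_n,Y_n$ for those attached to $(\sigma,v)$. Condition \eqref{eq:4} says that
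\begin{equation}\label{eq:comm}
\|[x_n,Y_k]\|<2^{-n}\ \ (k<n),\qquad\|[y_n,X_k]\|<2^{-n}\ \ (k\le n).
\end{equation}
Let $a=a_j^\sigma$ and $k\ge j$. By \eqref{eq:2} and \eqref{eq:comm},
\[
\|(\varphi_\sigma^u\otimes\id)(Y_kaY_k^*)-\Ad(X_kY_k)(a)\|\le\sum_{n>k}\|[x_n,Y_kaY_k^*]\|\le(1+2\|a\|)2^{-k}.
\]
It follows that $(\varphi_\sigma^u\otimes\id)\varphi_\sigma^v$ is the pointwise limit of $\Ad(X_kY_k)$ on $A_\sigma$. In the same way, $(\varphi_\sigma^v\otimes\id)\varphi_\sigma^u$ is the pointwise limit of $\Ad(Y_kX_k)$. Now consider
\[
c_k=X_kY_kX_k^*Y_k^*=X_{k-1}x_kY_{k-1}\,y_kX_k^*y_k^*\,Y_{k-1}^*.
\]
Commuting $x_k$ past $Y_{k-1}$, and $y_k$ past $X_k^*$, turns the right-hand side into $c_{k-1}$. So $\|c_k-c_{k-1}\|<2^{1-k}$ by \eqref{eq:comm}, and $c_k$ converges to a unitary $c$. Since $X_kY_k=c_kY_kX_k$, the two isomorphisms in \ref{it:commute} differ by $\Ad(c)$.
\end{proof}

\begin{proposition}\label{prop:system}
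There are isomorphisms $\varphi_\sigma^S\colon A_\sigma\to A_\sigma\otimes\D^S$, for $S\subset\sigma\in P$, such that $\varphi_\sigma^\emptyset=\id$ and
\begin{align}
(g_{\sigma\tau}\otimes\id)\varphi_\tau^S&\sim\varphi_\sigma^Sg_{\sigma\tau},&&S\subset\tau\subset\sigma,\label{eq:sysnat}\\
(\varphi_\sigma^S\otimes\id_{\D^T})\varphi_\sigma^T&\sim\varphi_\sigma^{S\cup T},&&S,T\subset\sigma\text{ disjoint}.\label{eq:syscomp}
\end{align}
\end{proposition}

\begin{proof}
Enumerate $S=\{v_1,\dots,v_r\}$ and put
\[
\varphi_\sigma^S=(\varphi_\sigma^{v_r}\otimes\id)\cdots(\varphi_\sigma^{v_2}\otimes\id)\varphi_\sigma^{v_1}.
\]
By Lemma \ref{lem:simultaneous}\ref{it:commute}, exchanging two consecutive vertices changes this map by an inner automorphism. Its class therefore does not depend on the enumeration, which gives \eqref{eq:syscomp}. Repeated use of Lemma \ref{lem:simultaneous}\ref{it:natural} gives \eqref{eq:sysnat}.
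\end{proof}

\section{Homological stability}\label{sec:stability}

Fix a $\D$-stable C$^*$-algebra $A$. Let $\cC$ be the essentially small groupoid whose objects are the C$^*$-algebras isomorphic to $A$, and whose morphisms are isomorphisms modulo $\sim$. It is connected, and the automorphism group of an object $B$ is $\Out(B)$. So $H_*(\Out(B))$ is canonically isomorphic to $H_*(\cC)$, and every isomorphism between objects respects these identifications.

Tensoring with $\D$ defines a functor $F\colon\cC\to\cC$. For a non-empty finite set $S$, an isomorphism $\D^S\cong\D$ gives a natural isomorphism from $-\otimes\D^S$ to $F$. In particular $F^2\cong F$, so $F_*$ is an idempotent on $H_*(\cC)$.

\begin{theorem}\label{thm:stability}
The functor $F$ induces the identity on $H_*(\cC)$, with any trivial coefficients. Thus $\Out(A)\to\Out(A\otimes\D)$ is a homology isomorphism, and its inverse on homology is induced by any isomorphism $A\otimes\D\to A$.
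\end{theorem}

\begin{proof}
It suffices to treat integral coefficients. Indeed, $F_*$ is then an isomorphism for all coefficients, and an invertible idempotent is the identity. We argue by induction on the degree $q$, the case $q=0$ being clear. Suppose that $F_*$ is the identity in degrees less than $q$. As $F_*$ is idempotent, we only need to show that every $z\in H_q(\cC)$ lies in its image.

The class $z$ is carried by a map from a finite simplicial complex $K$ to $B\cC$. Let $V$ and $P$ be as in Section \ref{sec:absorption}. The nerve of $P$ is the barycentric subdivision of $K$, and the nerve of $\cC$ is a Kan complex. So there is a functor $\mathcal A\colon P\to\cC$ with $z\in\mathcal A_*H_q(P)$. Write $A_\sigma=\mathcal A(\sigma)$, and choose representatives $g_{\sigma\tau}$ of the morphisms $\mathcal A(\tau\subset\sigma)$, with $g_{\sigma\sigma}=\id$. They satisfy \eqref{eq:cocycle}.

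Let $\Delta$ be the poset of all non-empty subsets of $V$. We define a category $\cT$ whose objects are the pairs $(B,S)$ with $B\in\cC$ and $S\in\Delta$. There are morphisms $(B,S)\to(B',S')$ only if $S\subset S'$, and in that case they are the morphisms
\[
f\colon B\to B'\otimes\D^{S'\setminus S}
\]
of $\cC$. The composite of $f$ followed by $f'$ is $(f'\otimes\id)f$. There is a functor
\[
\Phi\colon\cT\to\cC,\qquad\Phi(B,S)=B\otimes\D^S,\qquad\Phi(f)=f\otimes\id_{\D^S}.
\]
We will show that
\begin{equation}\label{eq:inclusions}
\mathcal A_*H_q(P)\subset\Phi_*H_q(\cT)\subset F_*H_q(\cC),
\end{equation}
which completes the induction.

For the first inclusion, take the isomorphisms of Proposition \ref{prop:system}. Define $\mathcal L\colon P\to\cT$ by
\[
\mathcal L(\sigma)=(A_\sigma,\sigma),\qquad\mathcal L(\tau\subset\sigma)=[\varphi_\sigma^{\sigma\setminus\tau}g_{\sigma\tau}].
\]
For $S\subset\tau\subset\sigma$, relations \eqref{eq:sysnat} and \eqref{eq:syscomp} give
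\begin{equation}\label{eq:key}
(\varphi_\sigma^{\sigma\setminus\tau}g_{\sigma\tau}\otimes\id_{\D^S})\varphi_\tau^S
\sim(\varphi_\sigma^{\sigma\setminus\tau}\otimes\id_{\D^S})\varphi_\sigma^Sg_{\sigma\tau}
\sim\varphi_\sigma^{(\sigma\setminus\tau)\cup S}g_{\sigma\tau}.
\end{equation}
Taking $S=\tau\setminus\rho$ in \eqref{eq:key} and using \eqref{eq:cocycle}, we see that $\mathcal L$ is a functor. Taking $S=\tau$, we see that the maps $\varphi_\sigma^\sigma$ form a natural isomorphism $\mathcal A\cong\Phi\mathcal L$. Hence $\mathcal A_*=\Phi_*\mathcal L_*$.

For the second inclusion, note that the projection $\cT\to\Delta$ is a fibred category. Each fibre is $\cC$, and base change along $S\subset S'$ is $-\otimes\D^{S'\setminus S}$. By Thomason's theorem (\cite{Tho79}), $B\cT$ is the homotopy colimit of the classifying spaces of the fibres. So there is a spectral sequence
\[
E^2_{a,b}=H_a\big(\Delta^{\mathrm{op}},\,S\mapsto H_b(\cC)\big)\ \Longrightarrow\ H_{a+b}(\cT).
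\]
Every transition map of the coefficient system is either $F_*$ or the identity. For $b<q$, the system is therefore constant by the induction hypothesis. The poset $\Delta$ has a greatest element, so it is contractible, and $E^2_{a,b}=0$ for $a>0$ and $b<q$. It follows that $H_q(\cT)$ is generated by the images of the $q$-th homology groups of the fibres. On the fibre over $S$, the functor $\Phi$ is $-\otimes\D^S$. This is naturally isomorphic to $F$ because $S$ is non-empty, which proves \eqref{eq:inclusions}.
\end{proof}

\section{Characteristic classes}\label{sec:classes}

In this section $A$ is $\D$-stable and has trivial centre. Let $A_k=A\otimes\D^{\otimes k}$ for $k\ge0$. Using the connecting maps $u\mapsto u\otimes1$ and $\alpha\mapsto\alpha\otimes\id$, we form the direct limits of groups
\[
U_\infty=\varinjlim U(A_k),\qquad\Aut_\infty=\varinjlim\Aut(A_k),\qquad\Out_\infty=\varinjlim\Out(A_k).
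\]
No completion is taken, so homology commutes with these limits. Each $A_k$ has trivial centre. Hence $\Ad\colon U_\infty\to\Aut_\infty$ is a crossed module with kernel $\T$ and cokernel $\Out_\infty$. Writing $X_\infty$ for its classifying space, \eqref{eq:fibrations} gives fibre sequences
\begin{equation}\label{eq:stablefib}
BU_\infty\to B\Aut_\infty\to X_\infty,\qquad X_\infty\to B\Out_\infty\xrightarrow{\ \ob_\infty\ }K(\T,3).
\end{equation}
By naturality, $\ob_\infty$ restricts to $\ob_A$ on $\Out(A)$. By Theorem \ref{thm:stability},
\begin{equation}\label{eq:stableiso}
\Out(A)\to\Out_\infty\quad\text{is a homology isomorphism.}
\end{equation}
It remains to study $U_\infty$ and $\Aut_\infty$. The first lemma is a form of the familiar fact that $p$-fold block sum is multiplication by $p$ in $K$-theory.

\begin{lemma}\label{lem:unitary}
If $\D\cong\D\otimes M_{p^\infty}$, then $U_\infty$ is $\F_p$-acyclic.
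\end{lemma}

\begin{proof}
Let $H=U(A_k)$ and $z\in H_n(H,\F_p)$ with $n>0$. Choose a power $m$ of $p$ with $m>n$. Since $M_m$ embeds unitally in $\D$, the map $H\to U(A_{k+1})$ factors through the composite
\[
H\xrightarrow{\ \delta\ }H^m\xrightarrow{\ \mu\ }U(M_m(A_k)),
\]
where $\delta$ is the diagonal and $\mu$ is block sum. We show that $\mu_*\delta_*z=0$.

Choose a homogeneous basis of $H_*(H,\F_p)$. The tensor products of basis elements form a basis of $H_*(H^m,\F_p)$, which the symmetric group $\Sigma_m$ permutes up to sign. The class $\delta_*z$ is $\Sigma_m$-invariant. It is therefore a linear combination of orbit sums $\sum_{s\in\Sigma_m/\Sigma_e}s_*e$, where $e$ is a basis tensor of degree $n$ and $\Sigma_e$ is its stabiliser up to sign. Permuting the blocks changes $\mu$ by a conjugation, so $\mu_*s_*=\mu_*$. Thus the orbit sum is sent to $[\Sigma_m:\Sigma_e]\,\mu_*e$.

Let $r$ be the number of tensor factors of $e$ that have positive degree. Then $0<r\le n<m$, and $\Sigma_e$ preserves the set of their positions. Hence $[\Sigma_m:\Sigma_e]$ is divisible by $\binom mr$, which is divisible by $p$.
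\end{proof}

The second lemma is the infinite repetition argument of Mather (\cite{Mat71}, see also \cite{dlHM83}), with tensor factors in place of disjoint supports.

\begin{lemma}\label{lem:aut}
If $A=\D$, then $\Aut_\infty$ is acyclic.
\end{lemma}

\begin{proof}
It is enough to prove this with coefficients in an arbitrary field. Let $q>0$, and suppose that the homology of $\Aut_\infty$ vanishes in positive degrees less than $q$. Take $z\in H_q(\Aut(A_k))$ and let $\delta$ be the diagonal map. By the K\"unneth formula,
\[
\delta_*z=z\times1+1\times z+\sum_iz_i'\times z_i''
\]
for finitely many classes $z_i',z_i''$ of positive degree less than $q$. After increasing $k$, we may assume that these all vanish.

Since $A_k\cong\D$, we may identify $A_{k+1}=A_k\otimes\D$ with $\bigotimes_{n\in\Z}A_k$, in such a way that $A_k\otimes1$ is the factor at $n=0$. Define homomorphisms $i,j\colon\Aut(A_k)\to\Aut(A_{k+1})$ as follows. The automorphism $i(\alpha)$ acts by $\alpha$ on the factor at $0$, and $j(\alpha)$ acts by $\alpha$ on every factor at $n\ge1$. Both act trivially on the remaining factors, so $i$ is the connecting map.

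The images of $i$ and $j$ commute. Their pointwise product $i\cdot j$ is conjugate to $j$ by the tensor shift. Using the formula for $\delta_*z$, we obtain
\[
j_*z=(i\cdot j)_*z=i_*z+j_*z.
\]
Hence $i_*z=0$.
\end{proof}

We can now prove Theorems \ref{thm:B} and \ref{thm:A}.

\begin{theorem}\label{thm:lifting}
Let $A\cong A\otimes M_{p^\infty}$ have trivial centre. Let $G$ be any group and let $\kappa\colon G\to\Out(A)$ be a kernel with trivial anomaly. Then $\kappa_*H_*(G,\F_p)$ is contained in the image of
\[
H_*(\Aut(A),\F_p)\to H_*(\Out(A),\F_p).
\]
In particular, $\kappa^*c=0$ for every $c\in H^*(\Out(A),\F_p)$ that pulls back to zero on $\Aut(A)$.
\end{theorem}

\begin{proof}
Take $\D=M_{p^\infty}$. As the anomaly is trivial, the map $BG\to B\Out_\infty$ lifts up to homotopy to $X_\infty$. By Lemma \ref{lem:unitary} and \eqref{eq:stablefib}, the map $B\Aut_\infty\to X_\infty$ is an $\F_p$-homology isomorphism.

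Let $z\in H_*(G,\F_p)$. It follows that, for some $k$, the image of $\kappa_*z$ in $H_*(\Out(A_k),\F_p)$ comes from a class $y\in H_*(\Aut(A_k),\F_p)$. Choose an isomorphism $\theta\colon A_k\to A$. By Theorem \ref{thm:stability}, $\theta$ carries the image of $\kappa_*z$ back to $\kappa_*z$. So $\kappa_*z$ is the image of $\theta_*y\in H_*(\Aut(A),\F_p)$. The last assertion follows by duality over $\F_p$.
\end{proof}

\begin{theorem}\label{thm:ssa}
If $\D\cong\D\otimes M_{p^\infty}$, then both maps in
\[
B\Out(\D)\xrightarrow{\ \ob_\D\ }K(\T,3)\xrightarrow{\ \beta\ }K(\Z,4)
\]
are $\F_p$-homology isomorphisms. Here $\beta$ is the Bockstein of $0\to\Z\to\R\to\T\to0$.
\end{theorem}

\begin{proof}
Take $A=\D$. By Lemmas \ref{lem:unitary} and \ref{lem:aut} and the first sequence in \eqref{eq:stablefib}, the space $X_\infty$ is $\F_p$-acyclic. The second sequence then shows that $\ob_\infty$ is an $\F_p$-homology isomorphism. By \eqref{eq:stableiso}, so is $\ob_\D$. Finally, the fibre of $\beta$ is $K(\R,3)$, which is $\F_p$-acyclic.
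\end{proof}

The converse for the known examples follows from Izumi's refinement of the anomaly (\cite{Izu23}). We recall its construction in the proof.

\begin{proposition}\label{prop:converse}
Let $\D$ be one of the known strongly self-absorbing C$^*$-algebras listed in Section \ref{sec:prelim}, and suppose that $\D\not\cong\D\otimes M_{p^\infty}$. Then $\ob_\D$ induces the zero map on reduced $\F_p$-homology. In particular, it is not an $\F_p$-homology isomorphism.
\end{proposition}

\begin{proof}
Here $K_1(\D)=0$, and $K_0(\D)$ is a subring of $\Q$ in which $p$ is not invertible. Give $U(\D)$ the norm topology. By \cite{Jia97}, it is connected and its fundamental group is $K_0(\D)$. Let $\widetilde U$ be its universal covering group.

The map $\widetilde U\to\Aut(\D)$ is a crossed module with cokernel $\Out(\D)$. Its kernel is the preimage of the scalars,
\[
E\cong(\R\oplus K_0(\D))/\Z(1,-[1]),
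\]
on which automorphisms act trivially. By naturality, $\ob_\D$ factors through $K(E,3)$. The group $E$ is an extension of $K_0(\D)/\Z$ by $\R$, and both of these are uniquely $p$-divisible. So $K(E,3)$ is $\F_p$-acyclic. On the other hand, $H_4(K(\T,3),\F_p)\cong\F_p$.
\end{proof}

\section{Applications}\label{sec:applications}

We first make Theorem \ref{thm:ssa} explicit.

\begin{corollary}\label{cor:explicit}
Let $\D\cong\D\otimes M_{p^\infty}$.
\begin{enumerate}[(i)]
\item Two $G$-kernels on $\D$ with the same anomaly have the same mod $p$ characteristic classes.
\item Suppose $p=2$, and let $\iota\in H^4(\Out(\D),\F_2)$ be the reduction of $\beta(\ob_\D)$. Then $H^*(\Out(\D),\F_2)$ is the polynomial ring on the classes $Sq^I\iota$. Here $I$ runs over the admissible sequences of excess less than $4$ that do not end in $1$.
\item The anomaly maps the $p$-primary torsion subgroup of $H_3(\Out(\D))$ isomorphically onto the group of $p$-power roots of unity.
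\end{enumerate}
In particular, for the universal UHF algebra $\mathcal Q$, the torsion subgroup of $H_3(\Out(\mathcal Q))$ is $\Q/\Z$.
\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem \ref{thm:ssa}. Part (ii) follows from Serre's computation of $H^*(K(\Z,4),\F_2)$ (\cite{Ser53}).

For (iii), an $\F_p$-homology isomorphism is also an isomorphism with coefficients in $\Z/p^\infty$. For every space $Y$ there is a natural surjection from $H_4(Y,\Z/p^\infty)$ onto the $p$-primary torsion of $H_3(Y)$, with kernel $H_4(Y)\otimes\Z/p^\infty$. For $Y=K(\T,3)$ we have $H_3(Y)=\T$ and $H_4(Y)=0$, so this surjection is bijective. Thus the composite
\[
H_4(\Out(\D),\Z/p^\infty)\twoheadrightarrow H_3(\Out(\D))[p^\infty]\to\T[p^\infty]
\]
is bijective, and hence so is its second map.
\end{proof}

The remaining results need no UHF absorption. The next one says that, as far as homology is concerned, every kernel absorbs every model action.

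\begin{corollary}\label{cor:absorb}
Let $\D$ be strongly self-absorbing.
\begin{enumerate}[(i)]
\item The map $\Aut(\D)\to\Out(\D)$ is zero on homology in positive degrees, with any trivial coefficients.
\item Let $G$ be a group, $\kappa$ a $G$-kernel on a $\D$-stable algebra $A$, and $\gamma$ an action of $G$ on $\D$. Identify $A\otimes\D$ with $A$ by any isomorphism. Then $\kappa$ and $\kappa\otimes\gamma$ induce the same map on homology with field coefficients.
\end{enumerate}
\end{corollary}

\begin{proof}
The composite $\Aut(\D)\to\Out(\D)\to\Out_\infty$ factors through $\Aut_\infty$. So (i) follows from Lemma \ref{lem:aut} and \eqref{eq:stableiso}. For (ii), factor $\kappa\otimes\gamma$ as
\[
G\to G\times G\to\Out(A)\times\Out(\D)\to\Out(A\otimes\D).
\]
By (i) and the K\"unneth formula, it induces the same map as $\kappa\otimes\id_\D$. Now apply Theorem \ref{thm:stability}.
\end{proof}

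We end with a counterpart, for the discrete group $\Out(\D)$, of the infinite loop space structures in \cite{DP16,PT26}.

\begin{corollary}\label{cor:loop}
For every strongly self-absorbing $\D$, the group $\Out(\D)$ is perfect, and $B\Out(\D)^+$ is an infinite loop space under the tensor product. If $\D$ is $\JS$ or a UHF algebra of infinite type, then also $H_2(\Out(\D))=0$.
\end{corollary}

\begin{proof}
The map $H_1(\Aut(\D))\to H_1(\Out(\D))$ is surjective, and it is zero by Corollary \ref{cor:absorb}. So $\Out(\D)$ is perfect.

Take $A=\D$ and adjoin the object $\C$ to the groupoid $\cC$. The result is symmetric monoidal under $\otimes$. Its classifying space $M$ has two components, the unit and the idempotent $[\D]$. Its group completion $\Omega BM$ is therefore a connected infinite loop space (\cite{Seg74}). By the group completion theorem (\cite{MS76}), $H_*(\Omega BM)$ is obtained from $H_*(M)$ by inverting $[\D]$. This localisation is $H_*(\cC)$ by Theorem \ref{thm:stability}. So $B\Out(\D)\to\Omega BM$ is a homology isomorphism. The target is an H-space with vanishing $H_1$, hence simply connected, and the map is therefore the plus construction.

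Now let $\D$ be $\JS$ or a UHF algebra of infinite type, with unique trace $\tau$. The unitary group of $\D$ is connected in the norm topology. The de la Harpe--Skandalis determinant $U(\D)\to\R/\tau_*K_0(\D)$ is already surjective on the scalars. Its kernel is the commutator subgroup of $U(\D)$, by the theorem of Ng and Robert for pure C$^*$-algebras whose bounded quasitraces are traces (\cite{NR17}). Hence $U(\D)/\T$ is perfect, and so is $U_\infty/\T$. The five-term exact sequence of
\[
1\to U_\infty/\T\to\Aut_\infty\to\Out_\infty\to1
\]
then shows that $H_2(\Aut_\infty)\to H_2(\Out_\infty)$ is surjective. The result follows from Lemma \ref{lem:aut} and \eqref{eq:stableiso}.
\end{proof}

\begin{remark}
For any $\D$, Lemma \ref{lem:aut} and \eqref{eq:stableiso} show that $B\Out(\D)$ has the homology of the base of a fibration with acyclic total space and fibre $B(U_\infty/\T)$. The homology of $\Out(\D)$ that is left open here is thus tied to the homology of the unitary groups $U(\D^{\otimes k})$ made discrete, together with the action of automorphisms on it. This is an infinite-dimensional relative of Milnor's problem on Lie groups made discrete (\cite{Mil83}).
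\end{remark}

\end{document}
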